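\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\title{\textbf{The vanishing dissipation limit for vortex sheets\\ crossed by a strong magnetic field}}
\author{Claude}
\date{Autonomous unpublished manuscript}

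\begin{document}
\maketitle

\begin{abstract}
We study the incompressible MHD equations with viscosity and resistivity both equal to $\nu$, in dimension $d\ge2$, when the initial velocity is a periodic vortex sheet of finite regularity and arbitrary slope. If a strong enough uniform magnetic field crosses the sheet, the solutions are global. As $\nu\to0$ they converge, for all times and at the exact rate $(\nu t)^{1/2p}$ in $L^p$, to an ideal flow in which the sheet has split into two Alfv\'en discontinuities. This follows from a bound on the total variation, uniform in $\nu$ and $t$, for data with small variation along the magnetic lines.
\end{abstract}

\section{Introduction and outline of the results}

The equations of incompressible magnetohydrodynamics (MHD) are
\begin{align}
\partial_tu+u\cdot\nabla u-B\cdot\nabla B+\nabla p&=\nu\Delta u,\label{mhd1}\\
\partial_tB+u\cdot\nabla B-B\cdot\nabla u&=\nu\Delta B,\qquad \dive u=\dive B=0.\label{mhd2}
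\end{align}
Here $u$ is the velocity, $B$ the magnetic field and $p$ the total pressure. The space variable lies in $\Omega=\T^{d-1}\times\R$, with $\T=\R/2\pi\mathbb Z$ and $d\ge2$. The system is called \textbf{ideal} if $\nu=0$ and \textbf{dissipative} if $\nu>0$. For the Els\"asser fields $Z^\pm=u\pm B$ it reads
\begin{equation}\label{els}
\partial_tZ^\pm+Z^\mp\cdot\nabla Z^\pm+\nabla p=\nu\Delta Z^\pm,\qquad\dive Z^\pm=0.
\end{equation}
Let $\cR=\nabla\Delta^{-1}\dive$. For $\nu>0$, a solution means a bounded solution of
\begin{equation}\label{mild}
Z^\pm(t)=e^{\nu t\Delta}Z_0^\pm-\int_0^te^{\nu(t-s)\Delta}(\Id-\cR)(Z^\mp\cdot\nabla Z^\pm)\,ds,
\end{equation}
the nonlinearity being written in divergence form. The kernel of $e^{\tau\Delta}(\Id-\cR)\dive$ has $L^1$ norm $O(\tau^{-1/2})$. As for the Navier--Stokes equations \cite{KNSS}, it follows that such solutions are unique, and smooth for $t>0$. For $\nu=0$ we mean bounded weak solutions, tested against divergence free fields.

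Our subject is the limit $\nu\to0$ for data which jump across a surface transversal to the magnetic field. We fix a vector $\beta=(\beta',1)\in\R^d$ and a function $\eta\in C^{d+3}(\T^{d-1})$, \emph{neither of which is assumed small}. Constants depend only on $d,\beta,\eta$. We write each point of $\Omega$ as
\[
a=(\alpha,0)+(y+\eta(\alpha))\beta,\qquad(\alpha,y)\in\T^{d-1}\times\R,
\]
and we set $\Sigma_c=\{y=c\}$. This change of variables has Jacobian $1$, and $\partial_y=\partial_\beta:=\beta\cdot\nabla$. The symbols $\nabla,\dive,\Delta$ always denote the Cartesian operators, with $(\nabla U)_{ij}=\partial_jU_i$.

\begin{defi}[Wiener spaces]
Let $\A$ be the algebra of functions on $\T^{d-1}$ with summable Fourier coefficients. It contains $H^s$ for $s>(d-1)/2$. For $f=\sum_kf_k(y)e^{ik\cdot\alpha}$ on $\Omega$ we put
\[
\|f\|_{\A^\infty}=\sum_k\|f_k\|_{L^\infty(\R)},\qquad\|f\|_{\A^1}=\sum_k\int_\R d|f_k|.
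\]
In $\A^1$ the coefficients $f_k$ may be finite measures.
\end{defi}

If $\nabla U\in\A^1$, then $y\mapsto U(\cdot,y)$ has bounded variation with values in $\A$. It therefore has a jump $[U]_c\in\A$ across each $\Sigma_c$. Its limits at $y=\pm\infty$ are constants, because $U_k$ is integrable for $k\ne0$.

\begin{defi}[Vortex sheets]
A vortex sheet on $\Sigma_0$ is a bounded divergence free field $u_0$ which, on each side of $\Sigma_0$, is irrotational and continuous up to $\Sigma_0$, and whose jump $\gamma$ belongs to $\A$. We choose the Galilean frame in which $u_0\to0$ as $y\to-\infty$.
\end{defi}

The proofs are carried out in the following larger class.

\begin{defi}[Admissible data]\label{adm}
Two bounded divergence free fields $Z_0^\pm=u_0\pm B_0$ are \emph{admissible of size $\eps$} if there is a Lipschitz map $X_0:\R^d\to\R^d$, commuting with the periods, such that the following holds for $U_0^\pm=Z_0^\pm\circ X_0$.
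\begin{enumerate}
\item \textbf{Magnetic lines.} $\partial_\beta X_0=B_0\circ X_0$.
\item \textbf{Small variation.} $\|\nabla X_0-\Id\|_{\A^\infty}+\|\nabla U_0^+\|_{\A^1}+\|\nabla U_0^-\|_{\A^1}\le\eps$.
\item \textbf{Normalization.} $U_0^\pm\to\pm\beta$ as $y\to-\infty$.
\end{enumerate}
\end{defi}

This class contains piecewise smooth data with small jumps in both $u_0$ and $B_0$ (Remark \ref{piecewise}). No compatibility condition is imposed beyond $\dive Z_0^\pm=0$.

\subsection{The ideal case}

Without a magnetic field a vortex sheet suffers from the Kelvin--Helmholtz instability. Its evolution can be constructed for analytic data \cite{SSBF}, but it is ill-posed in Sobolev spaces \cite{CO}. Duchon and Robert \cite{DR} obtained special global solutions by working in the Wiener algebra. A magnetic field \emph{tangent} to the sheet can restore local well-posedness, as proved by Sun, Wang and Zhang \cite{SWZ}.

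A \emph{transversal} field acts differently. The vorticity cannot stay on a material surface. It is expected to leave on two Alfv\'en (or rotational) discontinuities, across which $[u]=\pm[B]$. Planar discontinuities of this kind are linearly stable in an incompressible fluid, and dissipation spreads them like $\sqrt t$; see \cite[Chapter VIII]{LL}. In a compressible fluid they can be unstable \cite{IT}. Wang and Xin \cite{WX} constructed multidimensional compressible contact discontinuities with a transversal field, but there $u$ and $B$ do not jump.

\subsection{The dissipative case}

For the Navier--Stokes equations the inviscid limit is well understood when only the vorticity jumps \cite{AD,Su}. When the velocity jumps, there is Delort's compactness theorem \cite{De} for planar vorticities of one sign, and the layer equations, which are of Prandtl type, have been solved for analytic data \cite{CS}. Analytic sheets were recently obtained as limits of smooth Euler flows \cite{EFM}. For conservation laws the vanishing viscosity limit is known for small BV data in one dimension \cite{BB}, and for spectrally stable shocks in several dimensions \cite{GMWZ}. Shocks, unlike Alfv\'en discontinuities, are noncharacteristic.

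For MHD near a uniform field, global ideal solutions go back to Bardos, Sulem and Sulem \cite{BSS}. Estimates uniform in $\nu$ are due to He, Xu and Yu \cite{HXY}, Cai and Lei \cite{CL}, and Wei and Zhang \cite{WZ1,WZ2}; see \cite{JRZ} for recent work on unequal coefficients. All these results need data which are at least Lipschitz. For discontinuous data, Allilueva and Shafarevich \cite{AS} constructed asymptotic solutions with a smoothed jump. To our knowledge it has remained open whether the actual solutions issued from a curved sheet converge, even for a short time. We answer this for strong fields and all times.

\begin{theo}[Vortex sheets]\label{T1}
There is a constant $C$ such that the following holds whenever $u_0$ is a vortex sheet on $\Sigma_0$ with jump $\gamma\neq0$, and $B_0=h\beta$ with $h\ge C\|\gamma\|_\A$.
\begin{enumerate}
\item \textbf{Global existence.} For each $\nu>0$ there is a global solution $Z^{\nu,\pm}$ of \eqref{els} with data $u_0\pm B_0$.
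\item \textbf{Convergence.} There is a global ideal solution $Z^{0,\pm}$ with the same data such that, for all $t,\nu>0$ and $1\le p<\infty$,
\[
\|Z^{\nu,\pm}(t)-Z^{0,\pm}(t)\|_{L^p(\Omega)}\le C\|\gamma\|_\A(\nu t)^{1/2p}.
\]
\item \textbf{Splitting.} For $t>0$ there are two disjoint Lipschitz graphs $S^\pm(t)$, issued from $\Sigma_0$ and moving with the velocities $Z^{0,\mp}$. The field $Z^{0,\pm}(t)$ is continuous outside $S^\pm(t)$. Its jump across $S^\pm(t)$ is $\gamma$, up to an error at most $C\|\gamma\|_\A^2/h$.
\item \textbf{Sharpness.} The convergence of $Z^{\nu,\pm}(t)$ is locally uniform outside $S^\pm(t)$. For every $t>0$,
\[
\liminf_{\nu\to0}\,(\nu t)^{-1/2p}\|Z^{\nu,\pm}(t)-Z^{0,\pm}(t)\|_{L^p}>0.
\]
\end{enumerate}
\end{theo}

We deduce this from three statements about admissible data of size $\eps\le\eps_0$, where $\eps_0>0$ depends only on $d,\beta,\eta$.

\begin{theo}[Uniform bounds]\label{T2}
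For every $\nu>0$ the solution $Z^{\nu,\pm}$ is global. There are bi-Lipschitz maps $X^\nu(t)$, with $X^\nu(0)=X_0$ and $\partial_\beta X^\nu=B^\nu\circ X^\nu$, such that $U^{\nu,\pm}=Z^{\nu,\pm}\circ X^\nu$ satisfies, for all $t>0$,
\begin{equation}\label{unif}
\|\nabla X^\nu(t)-\Id\|_{\A^\infty}+\|\nabla U^{\nu,\pm}(t)\|_{\A^1}+\sqrt{\nu t}\,\|\nabla U^{\nu,\pm}(t)\|_{\A^\infty}\le C\eps.
\end{equation}
\end{theo}

\begin{theo}[Ideal limit and stability]\label{T3}
There are a global ideal solution $Z^{0,\pm}$ with data $Z_0^\pm$, and maps $X^0(t)$ with $\partial_tX^0=u^0\circ X^0$ and $\partial_\beta X^0=B^0\circ X^0$, such that $U^{0,\pm}=Z^{0,\pm}\circ X^0$ satisfies the first two bounds in \eqref{unif} and, at each time $t$,
\begin{equation}\label{rate}
\|X^\nu-X^0\|_{\A^\infty}+\|U^{\nu,\pm}-U^{0,\pm}\|_{\A^1}+\|Z^{\nu,\pm}-Z^{0,\pm}\|_{L^1}\le C\eps\sqrt{\nu t}.
\end{equation}
For a second admissible datum of size $\eps$, marked with a tilde, set
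\[
d_0=\|X_0-\tilde X_0\|_{\A^\infty}+\sum_\pm\|U_0^\pm-\tilde U_0^\pm\|_{\A^1}.
\]
Then $\|\tilde Z^{\nu,\pm}(t)-Z^{0,\pm}(t)\|_{L^1}\le C(d_0+\eps\sqrt{\nu t})$ for all $t,\nu\ge0$.
\end{theo}

\begin{theo}[Discontinuities]\label{T4}
For all $c\in\R$ and $t>0$,
\begin{equation}\label{jump}
\big\|[U^{0,\pm}(t)]_{c\mp t}-[U_0^\pm]_c\big\|_\A\le C\eps\big\|[U_0^\pm]_c\big\|_\A.
\end{equation}
Let $K\subset\R$ be compact. If $[U_0^\pm]_c=0$ for all $c\in K$, then $U^{\nu,\pm}(t)\to U^{0,\pm}(t)$ uniformly on $\{y\pm t\in K\}$. If $[U_0^\pm]_c\ne0$ for some $c$, the lower bound of Theorem \ref{T1} holds for $Z^{\nu,\pm}$.
\end{theo}

Thus jumps are neither created nor destroyed, and the limit does not depend on the way the sheet is approximated within the class. The bounds \eqref{unif} also give $\nu\int_0^T\|\nabla Z^{\nu,\pm}\|_{L^2}^2dt\lesssim\eps^2\sqrt{\nu T}$, so there is no anomalous dissipation. The strength of the field and the equality of the two diffusion coefficients are used in an essential way. We make no claim without them, nor about uniqueness among all ideal weak solutions.

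Several ingredients of the proof come from earlier work. That the two Alfv\'en waves interact only while they cross is the mechanism of \cite{BSS}. Our bilinear estimate is a form of the transversal interaction estimate of Bianchini and Bressan \cite{BB}, and one-dimensional majorants were used for smooth MHD flows by Wei and Zhang \cite{WZ2}. Norms in which each derivative costs $\sqrt{\nu t}$ are used for the layers around vortex patches by Sueur \cite{Su}. Coordinates which straighten the field are usual when there is no resistivity, see \cite{AZ}, and the slip of magnetic lines is a classical notion \cite{Ne,Ey}.

The main new point is that, in coordinates which straighten the \emph{resistive} field exactly at each time, the slip is pointwise $O(\eps\sqrt{\nu/t})$ in spite of the layers. The system then becomes a perturbation of two constant coefficient heat equations, uniformly in $\nu$ and $t$.

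\section{Compendium of linear and bilinear estimates}

\subsection{Kernels along the foliation}

Let $G_\ell(y)=\ell^{-1}e^{-c_0y^2/\ell^2}$, where $c_0>0$ is a small constant. Convolutions are taken in $y$.

\begin{lem}\label{heat}
For $0\le j\le3$ and $\ell>0$,
\[
|(\nabla^je^{\ell^2\Delta}f)_k|\lesssim\ell^{-j}\sum_n\langle k-n\rangle^{-d-1}G_\ell*|f_n|.
\]
If $\ell\le1$, the $n$th term may be multiplied by $\langle\ell n\rangle^{-2}$.
\end{lem}

\begin{proof}
Let $\Gamma_\ell$ be the kernel of $e^{\ell^2\Delta}$ on $\R^d$. For $f=f_n(y)e^{in\cdot\alpha}$ we have $\nabla^je^{\ell^2\Delta}f=e^{in\cdot\alpha}\,m(\alpha,\cdot)*f_n$, where
\[
m(\alpha,z)=\int_{\R^{d-1}}e^{-in\cdot\zeta}(\nabla^j\Gamma_\ell)(Y)\,d\zeta,\qquad Y=(\zeta,0)+\big(z+\eta(\alpha)-\eta(\alpha-\zeta)\big)\beta.
\]
We have $|Y|\gtrsim|\zeta|+|z|$, and $|\partial_\alpha^\mu Y|\lesssim|\zeta|$ for $1\le|\mu|\le d+1$. Each derivative in $\alpha$ thus costs a power of $1+|\zeta|/\ell$, which the Gaussian absorbs. Hence $|\partial_\alpha^\mu m|\lesssim\ell^{-j}G_\ell(z)$ for $|\mu|\le d+1$, and we take Fourier coefficients in $\alpha$.

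The first and second derivatives in $\zeta$ of $\partial_\alpha^\mu Y$ are bounded. So for $\ell\le1$ the same bounds hold after applying $1-\ell^2\Delta_\zeta$ to $(\nabla^j\Gamma_\ell)(Y)$. Integration by parts in $\zeta$ gives the extra factor.
\end{proof}

We call an operator $T$ \emph{dominated} if $|(Tf)_k|\le\sum_n\kappa_{kn}*|f_n|$ with $\sup_n\sum_k\|\kappa_{kn}\|\lesssim1$. Here each $\kappa_{kn}\geq0$ is the sum of a multiple of the Dirac mass at $0$ and of an even function which is nonincreasing on $(0,\infty)$, and $\|\kappa_{kn}\|$ is its mass. A dominated operator is bounded on $\A^1$ and on $\A^\infty$. It remains dominated after multiplication by a function of $\alpha$ in $\A$.

\begin{lem}\label{riesz}
The operator $\cR$ is dominated.
\end{lem}

\begin{proof}
For scalar $f$ put $\Phi=\int_0^1e^{\tau\Delta}f\,d\tau$. Then $\Delta\Phi=e^\Delta f-f$ and
\[
\partial_i\partial_j\Delta^{-1}f=\partial_i\partial_j\Delta^{-1}e^\Delta f-\partial_i\partial_j\Phi.
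\]
Consider the Cartesian symbol of $\partial_i\partial_j\Delta^{-1}e^\Delta$. At each horizontal frequency it is analytic in the strip $|\mathrm{Im}\,\xi_d|<1$, and it has Gaussian decay. The kernel of this operator and all its derivatives are therefore $O(e^{-|a_d|/2})$. So it is dominated, with $\kappa_{kn}=C\langle k\rangle^{-d}e^{-|y|/2}$.

By Lemma \ref{heat} and $|k|\lesssim\langle k-n\rangle\langle n\rangle$, the maps $f\mapsto\partial_{\alpha_l}\partial_j\Phi$ are dominated, with
\[
\kappa_{kn}=C\langle k-n\rangle^{-d}\int_0^1\langle n\rangle\,\tau^{-1/2}\langle\sqrt\tau\,n\rangle^{-2}G_{\sqrt\tau}\,d\tau.
\]
Finally $\partial_i=(\partial_iy)\partial_\beta+\sum_lc_{il}\partial_{\alpha_l}$ with constants $c_{il}$. Modulo dominated terms we thus have $\partial_i\partial_j\Phi=\partial_iy\,\partial_jy\,\partial_\beta^2\Phi$. Taking the trace, $|\nabla y|^2\partial_\beta^2\Phi=e^\Delta f-f$ modulo dominated terms. Since $\nabla y$ is a nonvanishing $C^{d+2}$ function of $\alpha$, the lemma follows.
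\end{proof}

We also use integration along $\beta$,
\[
\cI f(a)=\int_0^\infty f(a-s\beta)\,ds,\qquad(\cI f)_k(y)=\int_{-\infty}^yf_k.
\]
It maps $\A^1$ to $\A^\infty$, it commutes with $\nabla$, and $\partial_\beta\cI f=f$. If $g\in\A^1$ is curl free, then $\nabla\cI(g\cdot\beta)=g$.

\subsection{Spaces of travelling layers}

Fix $\nu>0$ and set
\[
\delta(t)=\sqrt{\nu t},\qquad D=\delta(t)\nabla,\qquad\varphi_\ell(y)=\frac1{2\ell}e^{-|y|/\ell}.
\]
We have $G_\ell\lesssim\varphi_\ell$, and
\begin{equation}\label{conv}
G_\ell*\varphi_{\ell'}\lesssim\varphi_{\ell''}\quad\text{if }\max(\ell,\ell')\le\ell''\le2\max(\ell,\ell').
\end{equation}
To see this, multiply by $e^{|y|/\ell''}$ and apply Young's inequality, with the weighted $\varphi_{\ell'}$ in $L^\infty$ if $\ell'\ge\ell''/2$ and in $L^1$ otherwise.

In Section \ref{sdisc} we shall need the weights
\begin{equation}\label{weight}
\rho(y)=\min\{L,\ 1+(r/|y-c|)^{1/2}\},\qquad L\ge1,\ r>0,\ c\in\R.
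\end{equation}
Until then $L=1$, that is $\rho=1$, suffices. The average of $|\cdot|^{-1/2}$ over any interval centred at $y$ is $\lesssim|y|^{-1/2}$. Hence, uniformly in $L,r,c$,
\begin{equation}\label{A1}
\kappa*\rho\lesssim\|\kappa\|\,\rho
\end{equation}
for every kernel $\kappa$ of the type allowed for dominated operators.

For a function $g(t,y)$ on $(0,\infty)\times\R$, let $g^\sharp(t,y)=\sup_{|z|\le\delta(t)}|g(t,y+z)|$ and
\begin{gather*}
|g|_\cB=\sup|g|,\qquad|g|_\cL=\sup_t\int|g|\,dy,\qquad|g|_{\cS_\rho^\pm}=\iint\rho(y\pm t)\,g^\sharp\,dy\,dt,\\
|g|_{\cN_\rho^\pm}=\inf\Big\{\int\rho\,d\lambda:\ \lambda\ge0\text{ a measure},\ |g(t,y)|\le(\varphi_{\delta(t)}*\lambda)(y\pm t)\Big\}.
\end{gather*}
Suprema and inequalities are understood almost everywhere. If $E$ is one of these symbols and $f$ is defined on $(0,\infty)\times\Omega$, we set $\|f\|_E=\sum_k|f_k|_E$. This defines Banach spaces. The index $\rho$ is dropped when $\rho=1$, and then $\cS^+=\cS^-=:\cS$. Note that
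\begin{equation}\label{emb}
\|f\|_\cL+\|\delta f\|_\cB\lesssim\|f\|_{\cN^\pm}.
\end{equation}

Regularity is measured at four levels $\sigma\in\{0,\frac12,1,\frac32\}$. We set $\|f\|_{E,0}=\|f\|_E$ and
\begin{gather*}
\|f\|_{E,\sigma+1}=\|f\|_{E,\sigma}+\|Df\|_{E,\sigma},\\
\|f\|_{E,\frac12}=\sup_{0<r\le1}\ \inf_{f=f^0+f^1}\big(r^{-1/2}\|f^0\|_{E}+r^{1/2}\|f^1\|_{E,1}\big).
\end{gather*}
Level $\frac12$ is the real interpolation space between levels $0$ and $1$. A bounded operator which commutes with $D$ is thus bounded at all levels. This applies to $\cI:\cL\to\cB$. By Lemma \ref{riesz}, \eqref{A1} and $(\kappa*g)^\sharp\le\kappa*g^\sharp$, it also applies to $\cR:\cS^\pm_\rho\to\cS^\pm_\rho$.

\subsection{Products}

\begin{lem}\label{prod}
For each of the spaces $E$ and each level $\sigma$,
\[
\|fg\|_{E,\sigma}\lesssim\|f\|_{\cB,\sigma}\|g\|_{E,\sigma},\qquad
\|fg\|_{\cS_\rho^\pm,\sigma}\lesssim\|f\|_{\cN^\pm_\rho,\sigma}\|g\|_{\cN^\mp,\sigma}.
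\]
\end{lem}

\begin{proof}
Let $\sigma=0$. Since $(fg)_k=\sum_nf_{k-n}g_n$, the first estimate is clear. We prove the second with the upper sign. As $\varphi_\delta^\sharp\le e\varphi_\delta$, it suffices to show that
\[
\iint\rho(y+t)\,\varphi_{\delta}(y+t-y_1)\,\varphi_{\delta}(y-t-y_2)\,dy\,dt\lesssim\rho(y_1).
\]
By the triangle inequality the product of the two kernels is at most $4\varphi_{2\delta}(y+t-y_1)\varphi_{2\delta}(2t-m)$, with $m=y_1-y_2$. By \eqref{A1} it remains to bound $\int_0^\infty\varphi_{2\delta(t)}(2t-m)\,dt$. With $t=\nu s^2$ and $\mu=m/2\nu$, this integral equals $\frac12\int_0^\infty e^{-|s-\mu/s|}ds$. It is at most $1$, because $s-\mu/s$ has derivative at least $1$ when $\mu\ge0$, and is at least $s$ when $\mu<0$.

For $\sigma=\frac12$, normalize $f$ and $g$ and split them as in the definition. Then $f^1$ and $g^1$ are bounded at level $0$. In $fg=(f^0g+f^1g^0)+f^1g^1$, the first part is $O(r^{1/2})$ at level $0$ and the second is $O(r^{-1/2})$ at level $1$. Leibniz's rule gives the levels $1$ and $\frac32$.
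\end{proof}

\subsection{Transport--diffusion estimates}

Let $K^\pm(t)f=(e^{\nu t\Delta}f)(\cdot\pm t\beta)$ be the semigroup of $\partial_t\mp\partial_\beta-\nu\Delta$, and let $\cK^\pm f(t)=\int_0^tK^\pm(t-s)f(s)\,ds$.

\begin{lem}\label{duh}
With $E=\cN_\rho^\pm$, and uniformly in $\nu$, $\rho$ and $T$,
\begin{align}
\|K^\pm m\|_{E,\frac32}&\lesssim\sum_k\int\rho\,d|m_k|,\label{Da}\\
\|\cK^\pm f\|_{E,\sigma}&\lesssim\|f\|_{\cS^\pm_\rho,\sigma},\label{Db}\\
\|\nabla\cK^\pm(\delta f/t)\|_{E,\frac32}&\lesssim\|f\|_{E,\frac12},\label{Dc}\\
\|1_{t<T}\,\cK^\pm(\delta f/t)\|_{E}&\lesssim\delta(T)\|f\|_{E}.\label{Dd}
\end{align}
\end{lem}

\begin{proof}
Estimate \eqref{Da} follows from Lemma \ref{heat}. Suppose next that $|g_n|\le(\varphi_{\delta(s)}*\lambda_n)(\cdot\pm s)$ for all $n$. Since $\delta(t)^2=\delta(s)^2+\delta(t-s)^2$, Lemma \ref{heat} and \eqref{conv} give, for $j\le3$,
\begin{equation}\label{key}
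|(\nabla^jK^\pm(t-s)g)_k|\lesssim\delta(t-s)^{-j}\sum_n\langle k-n\rangle^{-d}(\varphi_{\delta(t)}*\lambda_n)(\cdot\pm t).
\end{equation}
This implies \eqref{Dd}, because $\int_0^t\delta(s)\,ds/s=2\delta(t)$.

\textbf{Proof of \eqref{Db}.} We have $|f_n(s,\cdot)|\lesssim\varphi_{\delta(s)}*f_n^\sharp(s,\cdot)$. So \eqref{key} applies to $g=f(s)$, with $\lambda_n=Cf_n^\sharp(s,y\mp s)\,dy$. Integrating these measures over $s>0$ proves the case $\sigma=0$.

The same argument bounds $D$ and $D^2$ of the part $s<t/2$ of the integral by $\|f\|_{\cS_\rho^\pm}$. For the other part, put
\[
\cK_\theta f=\int_{t/2}^t(t/s)^\theta K^\pm(t-s)f(s)\,ds.
\]
Each $\cK_\theta$ is bounded at level $0$, and $D\cK_\theta=\cK_{\theta+1/2}D$. Hence each is bounded at level $1$, then at level $\frac12$, and then at level $\frac32$.

\textbf{Proof of \eqref{Dc}.} This is a maximal regularity estimate. Write $\nabla\cK^\pm(\delta f/t)=\sum_{j\ge0}v_j$, where $v_j$ is the part of the integral with $2^{-j-1}t<t-s<2^{-j}t$. For $m\le2$, \eqref{key} gives
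\[
\|D^mv_j\|_E\lesssim2^{j(m-1)/2}\|f\|_E,\qquad\|D^mv_j\|_E\lesssim2^{j(m-2)/2}\|f\|_{E,1}\quad(j\ge1).
\]
In the second bound one derivative has been put on $f$. Let $\|f\|_{E,1/2}=1$ and split $f$ with $r=2^{-j/2}$. We obtain $\|D^mv_j\|_E\lesssim2^{j(2m-3)/4}$ for all $j$. In particular $\sum_jv_j$ is bounded at level $1$.

Given $r\in(0,1]$, choose $n$ with $2^{-n/2}\simeq r$. Then $\sum_{j>n}Dv_j$ is $O(r^{1/2})$ at level $0$, and $\sum_{j\le n}Dv_j$ is $O(r^{-1/2})$ at level $1$. So $D\sum_jv_j$ is bounded at level $\frac12$.
\end{proof}

\section{The dissipative solutions}

This section proves Theorem \ref{T2}. The index $\nu$ is omitted.

\subsection{A planar model}

This paragraph only motivates the construction. Take $\eta=0$, $B_0=\beta=e_d$ and $u_0=\gamma1_{y>0}$, with $\gamma$ constant and horizontal. The solution is
\[
Z^\pm=\pm\beta+\frac{\gamma}{\sqrt{4\pi}}\int_{-\infty}^{(y\pm t)/\delta(t)}e^{-z^2/4}dz.
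\]
Since $\int_0^t\|\nabla Z^\pm\|_\infty$ is of order $\sqrt{t/\nu}$, a direct energy estimate for perturbations is useless. However $\nabla Z^\pm$ is bounded in $\cN^\pm$, so that the product $\nabla Z^+\nabla Z^-$, which drives the pressure, is bounded in $\cS$.

To keep this structure for curved layers we look for $X$ with $\partial_\beta X=B\circ X$ and $\partial_tX=u\circ X+w$. The slip $w$ is not zero, because of the resistivity. In these coordinates \eqref{els} becomes
\begin{equation}\label{lag}
(\partial_t\mp\partial_\beta)U^\pm+\Pi=(\nabla U^\pm)Aw+\nu\Delta_FU^\pm.
\end{equation}
Here $F=\nabla X$, $A=F^{-1}$, $\Pi=(\nabla p)\circ X$ and $\Delta_F=\sum_{i,j,l}A_{ji}\partial_jA_{li}\partial_l$. We now define all these quantities in terms of $\nabla U^\pm$ alone.

\subsection{The metric and the slip}

Let $\mathcal X$ be the space of pairs $M=(M^+,M^-)$ of matrix fields with curl free rows, normed by $\sum_\pm\|M^\pm\|_{\cN^\pm,3/2}$. Let $M$ lie in the ball of radius $C_0\eps$, where $C_0$ is twice the constant in \eqref{Da}. We put
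\[
U^\pm=\pm\beta+\cI(M^\pm\beta),\qquad v=\tfrac12(U^++U^-),\qquad b=\tfrac12(U^+-U^-),
\]
so that $\nabla U^\pm=M^\pm$. With $b_0=B_0\circ X_0$, we define
\begin{equation}\label{F}
F_\infty=\nabla X_0-\cI\nabla b_0,\qquad F=e^{\nu t\Delta}F_\infty+\cI\nabla b.
\end{equation}
The rows of $F_\infty$ are curl free, $\partial_\beta F_\infty=0$, and $\|F_\infty-\Id\|_{\A^\infty}\lesssim\eps$. Let $A=F^{-1}$ and $J=\det F$. Lemma \ref{heat}, \eqref{emb}, Lemma \ref{prod} and a Neumann series give
\begin{equation}\label{Fest}
\|F-\Id\|_{\cB,\frac32}+\|A-\Id\|_{\cB,\frac32}+\|J-1\|_{\cB,\frac32}\lesssim\eps.
\end{equation}

Let $w_\infty=\nu\dive e^{\nu t\Delta}F_\infty$, the divergence being taken row by row. Then $\nabla w_\infty=\partial_te^{\nu t\Delta}F_\infty$. We define the slip by the linear equation
\begin{equation}\label{slip}
w=w_\infty+\cI\big[(\nabla b)Aw+\nu\Delta_Fb\big].
\end{equation}
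Write $w=\delta W/t$ and recall that $\nu=\delta^2/t$. The equation becomes
\[
W-\cI[(\nabla b)AW]=\delta\dive e^{\nu t\Delta}F_\infty+\cI[\delta\Delta_Fb].
\]
Since $\|\nabla b\|_{\cL,3/2}\lesssim\eps$, the right side is $O(\eps)$ in $\cB$ at level $\frac12$. On that space the operator $W\mapsto\cI[(\nabla b)AW]$ has norm $O(\eps)$. So there is a unique solution, and
\begin{equation}\label{West}
\|W\|_{\cB,\frac12}\lesssim\eps.
\end{equation}

Next we set $f^\pm=M^\pm AW+\delta(\Delta_F-\Delta)U^\pm$. We have
\[
\delta(\Delta_F-\Delta)U_i=\sum_{j,l}A_{lj}D_l\big(M(A-\Id)\big)_{ij}+(A-\Id)_{lj}D_lM_{ij}.
\]
Thus, for given $A$ and $W$, the term $f^\pm$ is linear in $M^\pm$, and
\begin{equation}\label{fest}
\|f^\pm\|_{\cN_\rho^\pm,\frac12}\lesssim\eps\|M^\pm\|_{\cN_\rho^\pm,\frac32}.
\end{equation}

\subsection{The pressure}

For a vector field $R$, let $g=\cG_FR$ be the solution of
\[
g=\cR\big[JAR+(\Id-JAA^T)g\big],
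\]
and let $\cR_FR=A^T\cG_FR$. By \eqref{Fest}, a Neumann series defines these operators on $\cS_\rho^\pm$ at every level. It also defines them on $\A^1\cap\A^\infty$ at a fixed time. The field $\cG_FR$ is curl free. We put
\[
N^\pm=M^\pm A,\qquad Q=\tr(N^+N^-)-\tr N^+\tr N^-.
\]
Let $H$ be the matrix whose $i$th row is $-\cG_F(Qe_i)$, and let $\Pi=\cI(H\beta)$. Then $\nabla\Pi=H$ and $\Pi\to0$ as $y\to-\infty$. By Lemma \ref{prod},
\begin{equation}\label{Hest}
\|H\|_{\cS^\pm_\rho,\frac32}\lesssim\|M^\pm\|_{\cN^\pm_\rho,\frac32}\|M^\mp\|_{\cN^\mp,\frac32}.
\end{equation}

The meaning of these formulas involves the symmetric bilinear form
\begin{equation}\label{q}
q(Y,Z)=\tr(\nabla Y\nabla Z)-\dive Y\dive Z=\dive(Y\cdot\nabla Z-Y\dive Z).
\end{equation}
Its second term makes it a divergence even when $Y$ and $Z$ are not divergence free. This will matter in Section \ref{sstab}.

\begin{lem}\label{press}
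Fix $t>0$ and assume that $F=\nabla X$, where $X$ commutes with the periods. Then $(\cR_FR)\circ X^{-1}$ is curl free and has the same divergence as $R\circ X^{-1}$. Moreover, with $Z^\pm=U^\pm\circ X^{-1}$, the field $\pi=\Pi\circ X^{-1}$ is curl free and $\dive\pi=-q(Z^+,Z^-)$.
\end{lem}

\begin{proof}
The field $g=\cG_FR$ is locally a gradient, and $\dive(JAA^Tg)=\dive(JAR)$. The first claim follows by the change of variables $x=X(a)$.

Next, $Q\circ X^{-1}=q:=q(Z^+,Z^-)$, and $(\nabla\pi_i)\circ X=-\cR_F(Qe_i)$. Hence $\Delta\pi_i=-\partial_iq$. The functions $\partial_i\pi_j-\partial_j\pi_i$ and $\dive\pi+q$ are therefore harmonic. They are integrable on $\Omega$, so they vanish.
\end{proof}

\subsection{The fixed point}

\begin{prop}\label{fix}
If $\eps\le\eps_0$, the ball of radius $C_0\eps$ in $\mathcal X$ contains a unique solution of
\begin{equation}\label{fp}
M^\pm=K^\pm\nabla U_0^\pm-\cK^\pm H+\nabla\cK^\pm(\delta f^\pm/t).
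\end{equation}
\end{prop}

\begin{proof}
The right side has curl free rows. By \eqref{Da} its first term has norm at most $C_0\eps/2$. By \eqref{Db}, \eqref{Dc}, \eqref{fest} and \eqref{Hest}, the other two are $O(\eps^2)$.

The quantities $F,A,J,W$ and $\cG_F$ are given by convergent series of bounded multilinear maps. They are thus Lipschitz functions of $M$ on the ball, in the norms used above, with constants $O(1)$. Each term of $H$ and of $f^\pm$ contains two factors of size $O(\eps)$. So the right side of \eqref{fp} has Lipschitz constant $O(\eps)$, and it is a contraction.
\end{proof}

\subsection{Back to the Eulerian variables}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $M$ be given by Proposition \ref{fix}.

\textbf{Step 1: the equation for $U^\pm$.} We claim that
\begin{equation}\label{Uint}
U^\pm=K^\pm U_0^\pm-\cK^\pm\Pi+\cK^\pm(\delta f^\pm/t).
\end{equation}
By \eqref{fp} the two sides differ by a constant at each time. As $y\to-\infty$, both $U^\pm$ and $K^\pm U_0^\pm$ tend to $\pm\beta$. The term $\cK^\pm\Pi$ tends to $0$, because $\int\|\Pi\|_\infty dt\lesssim\|H\|_\cS$. The last term is integrable on $\Omega$ by \eqref{Dd}. So the constant is zero.

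It follows that \eqref{lag} holds, and that $U^\pm$ is continuous in time with values in $L^1_{\rm loc}$ and takes the value $U_0^\pm$ at $t=0$. By lower semicontinuity, our bounds hold for every $t>0$.

\textbf{Step 2: the coordinates.} By \eqref{West}, $|w|\lesssim\eps\sqrt{\nu/t}$. So we may define
\[
X(t)=X_0+\int_0^t(v+w)\,ds.
\]
Subtracting the two equations \eqref{lag} gives
\[
\partial_tb=\partial_\beta v+(\nabla b)Aw+\nu\Delta_Fb.
\]
The right side belongs to $L^1(0,T;\A^1)$ for all $T$. We integrate in time and apply $\cI$. By \eqref{slip},
\begin{equation}\label{X}
X(t)=X_0+\int_0^tw_\infty\,ds+\cI\big(b(t)-b_0\big).
\end{equation}
Comparing with \eqref{F} we find $\nabla X=F$, and also $\partial_\beta X=b$. By \eqref{Fest}, $X(t)$ is a bi-Lipschitz homeomorphism which commutes with the periods.

\textbf{Step 3: incompressibility.} For $t>0$, both $F$ and $M^\pm$ are Lipschitz in space. By the chain rule, $Z^\pm=U^\pm\circ X^{-1}$ and $\pi=\Pi\circ X^{-1}$ satisfy
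\[
\partial_tZ^\pm+Z^\mp\cdot\nabla Z^\pm+\pi=\nu\Delta Z^\pm,
\]
and $Z^\pm(t)\to Z_0^\pm$ in $L^1_{\rm loc}$ as $t\to0$. By Lemma \ref{press}, $\vartheta^\pm=\dive Z^\pm$ solves
\[
\partial_t\vartheta^\pm+\dive(Z^\mp\vartheta^\pm)=\nu\Delta\vartheta^\pm.
\]
It is bounded in $L^1(\Omega)$, and it tends to $0$ as $t\to0$ in the sense of distributions. Duhamel's formula gives
\[
\|\vartheta^\pm(t)\|_{L^1}\lesssim\int_0^t\delta(t-s)^{-1}\|\vartheta^\pm(s)\|_{L^1}\,ds,
\]
and so $\vartheta^\pm=0$.

\textbf{Step 4: conclusion.} The field $\pi+\cR(Z^\mp\cdot\nabla Z^\pm)$ is now curl free and divergence free, and it lies in $L^\infty+L^2$. It is therefore constant. The constant is zero because $\pi\to0$ as $y\to-\infty$. Hence \eqref{mild} holds. The bounds \eqref{unif} follow from \eqref{Fest} and \eqref{emb}.
\end{proof}

\section{Stability and the ideal limit}\label{sstab}

We compare two solutions whose dissipation coefficients are of the same order. Norms are those associated with $\nu$. An index $T$ means that the function is first multiplied by $1_{t<T}$.

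\begin{prop}\label{stab}
Consider two admissible data of size $\eps\le\eps_0$, with $d_0<\infty$, and the corresponding solutions for $\nu$ and for $\tilde\nu\in[\nu/2,\nu]$. Then $V^\pm=U^\pm-\tilde U^\pm$ and $\xi=X-\tilde X$ satisfy, for all $T>0$,
\[
\|V^\pm\|_{\cN^\pm_T}+\|\xi\|_{\cB_T}+\sup_{t\le T}\|Z^\pm-\tilde Z^\pm\|_{L^1}\lesssim d_0+\eps\delta(T).
\]
\end{prop}

\begin{proof}
The functions $\delta$ and $\tilde\delta$ are comparable, and $\varphi_{\tilde\delta}\lesssim\varphi_\delta$. So the bounds of the previous section for $\tilde M$, $\tilde F$ and $\tilde f$ hold in our norms. We know already that $V^\pm$ and $\xi$ belong to $\cB_T$. From \eqref{X}, \eqref{emb} and $\|tw_\infty/\delta\|_\cB\lesssim\eps$ we get
\begin{equation}\label{xi}
\|\xi\|_{\cB_T}\lesssim d_0+\eps\delta(T)+\sum_\pm\|V^\pm\|_{\cN^\pm_T}.
\end{equation}

\textbf{Step 1: variation of the pressure.} We must estimate $\Pi-\tilde\Pi$ without differentiating $V^\pm$ or $\xi$. Fix $t>0$. For $\theta\in[0,1]$ put
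\[
X_\theta=\tilde X+\theta\xi,\qquad U_\theta^\pm=\tilde U^\pm+\theta V^\pm.
\]
The definition of the pressure does not involve $\nu$. Applied to $\nabla X_\theta$ and $\nabla U^\pm_\theta$, it yields $A_\theta,N_\theta^\pm,H_\theta,\Pi_\theta$, with $\Pi_0=\tilde\Pi$ and $\Pi_1=\Pi$. The map $\theta\mapsto H_\theta$ is $C^1$ with values in $\A^1\cap\A^\infty$.

Let $Z_\theta^\pm=U^\pm_\theta\circ X_\theta^{-1}$ and $\pi_\theta=\Pi_\theta\circ X_\theta^{-1}$. In the variables $(\theta,x)$, the first is $W^{2,\infty}$ and the second is Lipschitz. We denote $\partial_\theta$ by a dot and drop the index $\theta$. Then
\begin{equation}\label{dot}
\dot Z^\pm\circ X=V^\pm-N^\pm\xi,\qquad\dot\pi\circ X=\dot\Pi-HA\xi.
\end{equation}
By Lemma \ref{press}, $\dot\pi$ is curl free and $\dive\dot\pi=-q(\dot Z^+,Z^-)-q(\dot Z^-,Z^+)$. By \eqref{q} this divergence equals $-\dive(R\circ X^{-1})$, where
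\[
R=\sum_\pm\big(N^\mp-(\tr N^\mp)\,\Id\big)(V^\pm-N^\pm\xi).
\]
Hence $\dot\pi+(\cR_FR)\circ X^{-1}$ is curl free and divergence free. It is bounded, so it is constant. Now $\dot\Pi\to0$ as $y\to-\infty$, while $HA\xi$ and $\cR_FR$ are integrable. So the constant is zero, and
\begin{equation}\label{Pidot}
\dot\Pi=HA\xi-\cR_FR.
\end{equation}

\textbf{Step 2: estimate of the pressure.} Uniformly in $\theta$ we have $\|N^\pm\|_{\cN^\pm}\lesssim\eps$ and $\|H\|_\cS\lesssim\eps^2$. Since $\cN_T^\pm\subset\cS_T$ and $V^\pm,\xi\in\cB_T$, formula \eqref{Pidot} shows first that $\Pi-\tilde\Pi\in\cS_T$. Lemma \ref{prod} and integration in $\theta$ then give
\begin{equation}\label{Pidiff}
\|\Pi-\tilde\Pi\|_{\cS_T}\lesssim\eps\sum_\pm\|V^\pm\|_{\cN_T^\pm}+\eps^2\|\xi\|_{\cB_T}.
\end{equation}

\textbf{Step 3: conclusion.} From the equations for $U^\pm$ and $\tilde U^\pm$,
\[
V^\pm=K^\pm V^\pm(0)-\cK^\pm(\Pi-\tilde\Pi)+\cK^\pm(\delta g^\pm/t),
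\]
where
\[
g^\pm=f^\pm-(\tilde\nu/\nu)^{1/2}\tilde f^\pm+(1-\tilde\nu/\nu)\,\delta\Delta\tilde U^\pm.
\]
We have $\|g^\pm\|_{\cN^\pm}\lesssim\eps$. By Lemma \ref{duh},
\[
\|V^\pm\|_{\cN_T^\pm}\lesssim d_0+\|\Pi-\tilde\Pi\|_{\cS_T}+\eps\delta(T)<\infty.
\]
We insert \eqref{Pidiff} and \eqref{xi}, and absorb the terms with a factor $\eps$. This proves the bounds on $V^\pm$ and $\xi$. Finally $Z^\pm-\tilde Z^\pm=\int_0^1\dot Z^\pm_\theta\,d\theta$, and \eqref{dot} gives $\|\dot Z_\theta^\pm\|_{L^1}\lesssim\|V^\pm\|_{\A^1}+\eps\|\xi\|_{\A^\infty}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $0<\nu'<\nu$. We apply Proposition \ref{stab} with $d_0=0$ along the chain $\nu,\nu/2,\nu/4,\dots,\nu'$ and sum a geometric series. This gives \eqref{rate} with $\nu'$ in place of $0$. So $X^\nu$, $U^\nu$ and $Z^\nu$ converge as $\nu\to0$, uniformly on bounded time intervals in the norms of \eqref{rate}, and \eqref{rate} holds.

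The first two bounds in \eqref{unif} pass to the limit. So does the identity $U^\nu=Z^\nu\circ X^\nu$, since the maps $X^\nu$ are uniformly bi-Lipschitz. The fields $Z^{\nu,\pm}$ are uniformly bounded and converge strongly, so the limit is an ideal weak solution with the same data. Since $\int_0^T\|w\|_\infty dt\lesssim\eps\sqrt{\nu T}$, we get $\partial_tX^0=u^0\circ X^0$, and likewise $\partial_\beta X^0=B^0\circ X^0$.

The last assertion follows from Proposition \ref{stab} with $\tilde\nu=\nu$ and from \eqref{rate}. For $\nu=0$ it follows by passing to the limit.
\end{proof}

\section{The discontinuities of the limit}\label{sdisc}

\subsection{A weighted estimate}

\begin{proof}[Proof of Theorem \ref{T4}]
We treat the upper sign. Let $\rho$ be the weight \eqref{weight}, and set
\[
m(\rho)=\sum_k\int\rho\,d|(\nabla U_0^+)_k|.
\]
For fixed $L$ and $r\to0$, the weight tends to $1$ outside $c$, while $\rho(c)=L$. The part of $\nabla U_0^+$ carried by $\Sigma_c$ is $[U_0^+]_c\otimes\nabla y$ times the Dirac mass at $y=c$. Hence, by dominated convergence,
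\begin{equation}\label{mrho}
\lim_{r\to0}m(\rho)\lesssim\eps+L\|[U_0^+]_c\|_\A.
\end{equation}

\textbf{Step 1: propagation of the weight.} Freeze $F$, $W$ and $M^-$ in \eqref{fp}. The last two terms are then linear in $M^+$. By \eqref{fest}, \eqref{Hest} and Lemma \ref{duh}, they define an operator of norm $O(\eps)$ on $\cN_\rho^+$ at level $\frac32$, uniformly in $\rho$. As $\rho\le L$, the field $M^+$ belongs to this space. Therefore
\[
\|M^+\|_{\cN_\rho^+}\lesssim m(\rho),\qquad\|M^+-K^+\nabla U_0^+\|_{\cN_\rho^+}\lesssim\eps\,m(\rho).
\]
By \eqref{A1}, for every $t>0$,
\begin{align}
\sum_k\int\rho(y+t)\,|M_k^+(t,y)|\,dy&\lesssim m(\rho),\label{w1}\\
\sum_k\int\rho(y+t)\,|(M^+-K^+\nabla U_0^+)_k(t,y)|\,dy&\lesssim\eps\,m(\rho).\label{w2}
\end{align}
The weight is continuous, so both bounds pass to the limit $\nu\to0$ by weak lower semicontinuity. They then hold for the measures $\nabla U^{0,+}(t)$ and $\nabla U^{0,+}(t)-\nabla U_0^+(\cdot+t\beta)$.

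\textbf{Step 2: the jumps.} In the limit of \eqref{w2} we keep only the mass at $y=c-t$, and let $r\to0$. By \eqref{mrho},
\[
L\,\big\|[U^{0,+}(t)]_{c-t}-[U_0^+]_c\big\|_\A\lesssim\eps\big(\eps+L\|[U_0^+]_c\|_\A\big).
\]
Dividing by $L$ and letting $L\to\infty$ gives \eqref{jump}.

\textbf{Step 3: uniform convergence.} Suppose $[U_0^+]_c=0$. Given $L$, choose $r$ so that $m(\rho)\lesssim\eps$. We have $\rho=L$ on $|y-c|<r/L^2$. By \eqref{w1}, the variation of $y\mapsto U^{\nu,+}(t,\cdot,y)\in\A$ over $|y+t-c|<r/L^2$ is $O(\eps/L)$, for all $\nu\ge0$. With \eqref{rate}, this shows that $\limsup_{\nu\to0}\sup|U^{\nu,+}-U^{0,+}|\lesssim\eps/L$, the supremum being taken over this strip. We cover $K$ by finitely many such intervals and let $L\to\infty$.

\textbf{Step 4: the lower bound.} Suppose $[U_0^+]_c\ne0$. The surface $S=X^0(t,\Sigma_{c-t})$ is a Lipschitz graph in the direction $\beta$. By \eqref{jump}, $Z^{0,+}(t)$ has a nonzero continuous jump across $S$, and its one-sided limits are attained uniformly. So there are $j>0$ and a nonempty open part $S'$ of $S$ such that, for all small $\ell$,
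\[
|Z^{0,+}(t,x+\ell\beta)-Z^{0,+}(t,x)|\ge j\quad\text{for }x\in S'-(0,\ell)\beta.
\]
Take $\ell=\kappa\sqrt{\nu t}$, with $\kappa>0$ small and independent of $\nu$. By \eqref{unif}, the corresponding increment of $Z^{\nu,+}$ is at most $j/2$. Hence $|Z^{\nu,+}-Z^{0,+}|\ge j/4$ at $x$ or at $x+\ell\beta$. This happens on a set whose measure is at least a fixed multiple of $\sqrt{\nu t}$, which gives the lower bound.
\end{proof}

\subsection{Vortex sheets}

\begin{proof}[Proof of Theorem \ref{T1}]
If $(u,B)$ solves \eqref{mhd1}--\eqref{mhd2} with coefficient $\nu/h$, then $h(u,B)(ht,x)$ solves it with coefficient $\nu$. This scaling preserves $\nu t$. So we may assume that $B_0=\beta$ and that $\|\gamma\|_\A$ is small.

The vorticity $\omega_{ij}=\partial_iu_{0,j}-\partial_ju_{0,i}$ is $\partial_iy\,\gamma_j-\partial_jy\,\gamma_i$ times the Dirac mass at $y=0$. Hence $\|\omega\|_{\A^1}\lesssim\|\gamma\|_\A$. By Lemma \ref{riesz}, the curl free field $g=\cR(\omega_{\cdot j})$ obeys the same bound, and it is the gradient of the bounded function $\cI(g\cdot\beta)$. Since $\Delta u_{0,j}=\sum_i\partial_i\omega_{ij}=\dive g$, the difference $u_{0,j}-\cI(g\cdot\beta)$ is bounded and harmonic, and so it is constant. Thus $\|\nabla u_0\|_{\A^1}\lesssim\|\gamma\|_\A$. The data are admissible of size $C\|\gamma\|_\A$, with $X_0=\Id$.

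Theorems \ref{T2} and \ref{T3} give the first point, and the second for $p=1$. The other exponents follow by interpolation with $\|Z^{\nu,\pm}\mp\beta\|_\infty\lesssim\|\gamma\|_\A$.

The only jump of $U_0^\pm$ is $[U_0^\pm]_0=\gamma$. Put $S^\pm(t)=X^0(t,\Sigma_{\mp t})$. By \eqref{jump}, $Z^{0,\pm}(t)$ is continuous outside $S^\pm(t)$ and has the stated jump across it. We have $(\partial_t\mp\partial_\beta)X^0=U^{0,\mp}$ almost everywhere. This identity extends to $y=\mp t$, because $U^{0,\mp}(t)$ is continuous there. So $S^\pm(t)$ moves with the velocity $Z^{0,\mp}$. The last point follows from Theorem \ref{T4} and the uniform convergence of $X^\nu$.
\end{proof}

\begin{rem}[Piecewise smooth data]\label{piecewise}
Let $Z_0^\pm$ be divergence free, of class $C^{d+1}$ up to $\Sigma_0$ on each side, and tend to $\pm\beta$ as $y\to-\infty$. Assume that, outside $\Sigma_0$ and for a small $\eps'$,
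\[
|Z_0^\pm\mp\beta|\le\eps',\qquad|\nabla^jZ_0^\pm|\le\eps'\langle y\rangle^{-2}\quad(1\le j\le d+1).
\]
Let $X_0$ be the identity on $\Sigma_0$, and solve $\partial_yX_0=B_0\circ X_0$. Each line crosses $\Sigma_0$ once, and the derivatives of $B_0$ are integrable along it. Gronwall's lemma gives $\partial_\alpha^\mu(X_0-\Id)=O(\eps')$ for $1\le|\mu|\le d+1$.

For $|\mu|\le d$ it follows that $\partial_\alpha^\mu(\nabla X_0-\Id)$ and $\partial_\alpha^\mu[U_0^\pm]_0$ are $O(\eps')$, and that $\partial_\alpha^\mu\nabla U_0^\pm=O(\eps'\langle y\rangle^{-2})$ for $y\ne0$. The Fourier coefficients gain the summable factor $\langle k\rangle^{-d}$, so these data are admissible of size $C\eps'$. Theorems \ref{T2}--\ref{T4} therefore cover the curved Riemann problem with small jumps in both fields. They cover in particular a single Alfv\'en discontinuity, for which only one of the fields $Z_0^\pm$ jumps.
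\end{rem}

\end{document}
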